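\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mmse}{\mathrm{mmse}}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}

\title{Generalized Gaussian Multiterminal Source Coding: A Sharp Converse for Pairwise Overlap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $\ell$ unit-variance Gaussian sources with common correlation coefficient $\rho>0$, and one encoder for every size-$m$ subset of them. Chen, Xie, Chang, Wang, and Wang conjectured that their Berger--Tung bound on the sum rate is tight, and singled out the large $\ell$ limit as already difficult. We prove the conjecture in this limit for $m=2$ at every distortion $d\geq 1-\rho$. The minimum sum rate is determined to within $O(1/\ell)$ for $d>1-\rho$, and it equals $\sqrt{\ell/8}+\frac14\log\ell+O(1)$ at $d=1-\rho$. We also find the exact sum rate of the quadratic Gaussian CEO problem with one agent for every pair of observations, for every even $\ell$ and every distortion: the $\binom{\ell}{2}$ agents can do no better than $\ell/2$ agents holding disjoint pairs. For each $m\geq3$ we determine the gap to centralized coding at $d\geq1-\rho$ up to a factor of at most $m$; in particular, this gap never vanishes. The results follow from a new inequality of entropy power type for messages computed from overlapping sets of independent variables.
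\end{abstract}

\section{Introduction}

\IEEEPARstart{T}{he} standard achievability result for lossy distributed compression is due to Berger and Tung \cite{Berger78,Tung78}. In the quadratic Gaussian setting, matching converses are known for the CEO problem \cite{Oohama98,PTR04,Oohama05}, for two encoders \cite{WTV08}, and for the sum rate of symmetric sources \cite{WTV08,WCW10}. These proofs condition on a hidden variable that makes the encoders' observations independent.

Generalized multiterminal source coding \cite{CEK17} allows the observations to overlap. Chen \emph{et al.} \cite{CXCWW20} studied its symmetric version, in which each size-$m$ subset of $\ell$ equicorrelated Gaussian sources has its own encoder. They showed that $m=2$ already attains the centralized rate when $\rho\leq0$. For $\rho>0$ the same holds below an explicit distortion threshold, which is at most the critical distortion $1-\rho$. Beyond that threshold they gave an upper bound and conjectured that it is tight, noting that even the large $\ell$ limit might need new techniques. The subsequent work \cite{XTZC20} concerns the high-resolution regime.

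The range $d\geq1-\rho$ is where cooperation among encoders matters most. There the penalty for distributed coding is at least of the same order as the centralized rate itself. To our knowledge, the only lower bound available in this range for $1<m<\ell$ has been the centralized one. It was therefore open whether pairwise overlap removes the penalty altogether, as it does for $\rho\leq0$.

The obstacle is that messages computed from a shared source remain dependent given the hidden variable. For instance, two encoders can use the fine digits of a shared source as a one-time pad, so that their messages are nearly useless separately but informative together. Structured codes can also beat random binning when the decoder wants a sum \cite{KM79,KP09}. The converses above therefore do not apply. Neither do the lower bounds for distributed estimation \cite{ZDJW13,BGMNW16,BO21}, which give different machines independent samples.

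We show that for pairwise encoders no such device lowers the sum rate of the CEO problem, or the large $\ell$ rate of the multiterminal problem at $d\geq1-\rho$. For larger $m$, the possible gain is limited by a factor that does not depend on $\ell$.

The proof gives each noise variable a twin and runs the encoders on the twins as well. Duplicating inputs is a familiar device in multiparty communication complexity \cite{BNS92} and in the inflation technique for causal networks \cite{WSF19}, where sign changes have been used to constrain covariance matrices \cite{ANDC20,BR22}. Transport proofs of entropy power inequalities are also known \cite{Rioul17}. The new step is to choose each twin by optimal transport \emph{inside a cell of the code}. This makes the twin as antithetic as possible while leaving certain messages unchanged, and it is what produces the sharp constant.

Section \ref{sec:main} defines the problems and states the results. Sections \ref{sec:p1}, \ref{sec:p2}, and \ref{sec:p3} contain the proofs. Section \ref{sec:num} gives numerical values, and Section \ref{sec:con} lists what remains open.

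Notation: For a random vector $A$ and a random object $\omega$, we write $\mmse(A|\omega)\triangleq\E\|A-\E[A|\omega]\|^2$ and $\Var(A)\triangleq\E\|A-\E A\|^2$. Entropy and differential entropy are denoted by $H(\cdot)$ and $h(\cdot)$. Logarithms are natural. Constants in $O(\cdot)$ may depend on $\rho$, $d$, and $m$, but not on $\ell$.

\section{Problem Definition and Main Results}\label{sec:main}

Fix $\rho\in(0,1)$ and let $\sigma^2\triangleq1-\rho$. We regard a length-$n$ block of each source as a vector in $\mathbb{R}^n$ and write
\begin{align}
X_i=Y+\sigma G_i,\quad i=1,\cdots,\ell,\label{eq:model}
\end{align}
where $Y\sim\mathcal{N}(0,\rho I_n)$ and $G_1,\cdots,G_\ell\sim\mathcal{N}(0,I_n)$ are independent. The sources then have unit variance and pairwise correlation coefficient $\rho$.

\begin{definition}
An $(\ell,m)$ code of length $n$ assigns to each $\mathcal{S}\subseteq\{1,\cdots,\ell\}$ with $|\mathcal{S}|=m$ a message $W_{\mathcal{S}}=\phi_{\mathcal{S}}(X_i,i\in\mathcal{S})$ in a finite set $\mathcal{C}_{\mathcal{S}}$. Its rate is $\frac1n\sum_{\mathcal{S}}\log|\mathcal{C}_{\mathcal{S}}|$. Let $W$ be the list of all its messages.

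The rate-distortion function $r^{(\ell,m)}(d)$ is the infimum of those $r$ such that, for every $\epsilon>0$, some code has rate at most $r+\epsilon$ and satisfies
\begin{align*}
\frac{1}{n\ell}\sum_{i=1}^{\ell}\mmse(X_i|W)\leq d+\epsilon.
\end{align*}
The CEO rate-distortion function $R^{(\ell,m)}(\Delta)$ is defined in the same way under the constraint $\frac1n\mmse(Y|W)\leq\Delta+\epsilon$.
\end{definition}

\begin{remark}\label{rmk:mono}
Both functions are nonincreasing in $m$, because an encoder can simulate encoders that see subsets of its sources. For the CEO problem, the normalization in (\ref{eq:model}) is only a choice of scale.
\end{remark}

For $\kappa\geq1$ and $\Delta>0$, define
\begin{align*}
g_\kappa(\Delta)\triangleq\frac12\log\frac{\rho}{\Delta}+\frac{\sigma^2}{2\kappa}\left(\frac1\Delta-\frac1\rho\right).
\end{align*}
This is a decreasing function of $\Delta$. Let $\overline{r}^{(\ell,m)}(d)$ denote the upper bound on $r^{(\ell,m)}(d)$ from \cite{CXCWW20}. We recall the following expansions from that paper for comparison.

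\begin{proposition}\label{prop:known}
Fix $m$ and let $\ell\to\infty$. For $d\in(\sigma^2,1)$,
\begin{align*}
r^{(\ell,\ell)}(d)&=\tfrac12\log\tfrac{\rho}{d-\sigma^2}+O(1/\ell),\\
\overline{r}^{(\ell,m)}(d)&=g_m(d-\sigma^2)+O(1/\ell).
\end{align*}
At the critical distortion $d=\sigma^2$,
\begin{align*}
r^{(\ell,\ell)}(\sigma^2)&=\tfrac12\log\ell+O(1),\\
\overline{r}^{(\ell,m)}(\sigma^2)&=\tfrac12\sqrt{\ell/m}+\tfrac14\log\ell+O(1).
\end{align*}
\end{proposition}

Our converses are expressed through
\begin{align*}
\kappa_m\triangleq\min\{2^{m-1},m^2\}.
\end{align*}
Note that $\kappa_m=m$ for $m=1,2$. The first result bounds how well a sum of independent variables can be estimated from overlapping views of its terms.

\begin{theorem}\label{thm:1}
Let $G_1,\cdots,G_\ell$ be independent standard Gaussian vectors in $\mathbb{R}^n$. Let $W=(W_1,\cdots,W_K)$, where each $W_e=\phi_e(G_i,i\in\mathcal{S}_e)$ is finite-valued and $|\mathcal{S}_e|\leq m$. Then
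\begin{align}
\mmse\Big(\sum_{i=1}^\ell G_i\Big|W\Big)&\geq n\ell\exp\Big(-\frac{2^mH(W)}{n\ell}\Big),\label{eq:epi}\\
\E\Big\|\E\Big[\sum_{i=1}^\ell G_i\Big|W\Big]\Big\|^2&\leq2\kappa_mH(W).\label{eq:lin}
\end{align}
\end{theorem}
\begin{IEEEproof}
See Section \ref{sec:p1}.
\end{IEEEproof}

\begin{remark}
The number of messages and the pattern of overlaps are unrestricted. For $m=1$, (\ref{eq:epi}) follows from the entropy power inequality, as in \cite{Oohama98}. For $m=2$ and even $\ell$, it is sharp at every rate as $n\to\infty$: equality is approached by optimally quantizing $G_1+G_2,G_3+G_4,\cdots$ at equal rates.
\end{remark}

The second result solves the CEO problem with pairwise overlap. Let $\Delta_{\min}\triangleq(1/\rho+\ell/\sigma^2)^{-1}$ be the distortion attainable without compression.

\begin{theorem}\label{thm:2}
For $\ell\geq2$ and $\Delta\in(\Delta_{\min},\rho)$,
\begin{align}
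R^{(\ell,2)}(\Delta)\geq\frac12\log\frac\rho\Delta-\frac\ell4\log\Big(1-\frac{\sigma^2}{\ell}\Big(\frac1\Delta-\frac1\rho\Big)\Big),\label{eq:ceo}
\end{align}
with equality whenever $\ell$ is even. Moreover, for $1\leq m\leq\ell$,
\begin{align}
R^{(\ell,m)}(\Delta)\geq g_{\kappa_m}(\Delta).\label{eq:ceom}
\end{align}
\end{theorem}
\begin{IEEEproof}
See Section \ref{sec:p2}.
\end{IEEEproof}

\begin{remark}
Equality in (\ref{eq:ceo}) is achieved by $\ell/2$ encoders that observe disjoint pairs. The formula therefore holds for every family of pairs containing a perfect matching. Since (\ref{eq:ceom}) does not involve $\ell$, the $1/\Delta$ growth of the CEO sum rate \cite{Oohama98} survives any overlap among agents of bounded size.
\end{remark}

The third result addresses the conjecture of \cite{CXCWW20}.

\begin{theorem}\label{thm:3}
Fix $m$ and let $\ell\to\infty$. For $d\in(\sigma^2,1)$,
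\begin{align}
r^{(\ell,m)}(d)&\geq g_{\kappa_m}(d-\sigma^2)-O(1/\ell),\label{eq:lo1}\\
r^{(\ell,m)}(d)&\leq g_{m}(d-\sigma^2)+O(1/\ell).\label{eq:up1}
\end{align}
At the critical distortion,
\begin{align}
r^{(\ell,m)}(\sigma^2)&\geq\tfrac12\sqrt{\ell/\kappa_m}+\tfrac14\log\ell-O(1),\label{eq:lo2}\\
r^{(\ell,m)}(\sigma^2)&\leq\tfrac12\sqrt{\ell/m}+\tfrac14\log\ell+O(1).\label{eq:up2}
\end{align}
In particular, for $d\in(1-\rho,1)$,
\begin{align*}
r^{(\ell,2)}(d)=\frac12\log\frac{\rho}{d-1+\rho}+\frac{(1-\rho)(1-d)}{4\rho(d-1+\rho)}+O\Big(\frac1\ell\Big),
\end{align*}
and
\begin{align*}
r^{(\ell,2)}(1-\rho)=\sqrt{\ell/8}+\tfrac14\log\ell+O(1).
\end{align*}
\end{theorem}
\begin{IEEEproof}
See Section \ref{sec:p3}.
\end{IEEEproof}

\begin{remark}
The upper bounds (\ref{eq:up1}) and (\ref{eq:up2}) are those of Proposition \ref{prop:known}. We rederive them using disjoint blocks of sources, which shows that they require no overlap.
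\end{remark}

\begin{remark}
Theorem \ref{thm:3} has two consequences for general $m$. First, the gap $r^{(\ell,m)}(\sigma^2)-r^{(\ell,\ell)}(\sigma^2)$ is of order $\sqrt\ell$ for every fixed $m$; its divergence was established in \cite{CXCWW20} only for $m=1$. Second, fix $d\in(\sigma^2,1)$ and let $m$ vary with $\ell$. Then $r^{(\ell,m)}(d)-r^{(\ell,\ell)}(d)\to0$ if and only if $m\to\infty$. This follows from (\ref{eq:lo1}), (\ref{eq:up1}), Proposition \ref{prop:known}, and Remark \ref{rmk:mono}.
\end{remark}

\section{Proof of Theorem \ref{thm:1}}\label{sec:p1}

Constant messages can be discarded, so assume that every $\mathcal{S}_e$ is nonempty. Put
\begin{align*}
R_e\triangleq H(W_e|W_1,\cdots,W_{e-1}),
\end{align*}
so that $\sum_eR_e=H(W)$. We shall prove the stronger inequality
\begin{align}
\mmse\Big(\sum_iG_i\Big|W\Big)\geq n\ell\exp\Big(-\frac{1}{n\ell}\sum_e2^{|\mathcal{S}_e|}R_e\Big),\label{eq:weighted}
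\end{align}
which implies (\ref{eq:epi}).

Let $\nu$ be a probability measure on $\mathbb{R}^n$ whose density is bounded by a multiple of the standard Gaussian density. Call a coupling $(A,A')$ of $\nu$ with itself \emph{antithetic} if it is exchangeable and minimizes $\E\|A+A'\|^2$ among all such self-couplings, exchangeable or not. A minimizer exists, and it can be chosen measurably when $\nu$ depends measurably on a parameter \cite[Thm. 4.1 and Cor. 5.22]{Villani09}. Averaging a minimizer with its image under the swap $(A,A')\mapsto(A',A)$ makes it exchangeable.

\begin{proposition}\label{prop:twin}
If $(A,A')$ is antithetic and $M$ is any finite-valued random variable jointly distributed with it, then
\begin{align*}
\mmse\Big(\frac{A-A'}{2}\Big|M\Big)\geq\frac{n}{2\pi e}\exp\Big(\frac{h(A|M)+h(A'|M)}{n}\Big).
\end{align*}
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:twin}.
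\end{IEEEproof}

\subsection{Construction of the Twins}

Set $G_i^0\triangleq G_i$. We construct twins $G_1^1,\cdots,G_\ell^1$ in this order. Write
\begin{align*}
P_i\triangleq(G_1^0,G_1^1,\cdots,G_i^0,G_i^1),
\end{align*}
with $P_0$ trivial. For $c\in\{0,1\}^\ell$, define
\begin{align*}
W_e^c\triangleq\phi_e(G_j^{c_j},j\in\mathcal{S}_e),\qquad W^c\triangleq(W_1^c,\cdots,W_K^c),
\end{align*}
as soon as the twins involved have been constructed.

Suppose that $P_{i-1}$ is available. Let $V_i$ list all $W_e^c$ with $\max\mathcal{S}_e=i$ and $c_i=\cdots=c_\ell=0$. This list is a finite-valued function of $(P_{i-1},G_i^0)$, say $V_i=\psi(P_{i-1},G_i^0)$. Given $(P_{i-1},V_i)=(p,v)$, the law $\nu_{p,v}$ of $G_i^0$ is the standard Gaussian law conditioned on the cell $\{x:\psi(p,x)=v\}$.

Generate $G_i^1$ from $(P_{i-1},G_i^0)$ and fresh randomness so that, given $(P_{i-1},V_i)=(p,v)$, the pair $(G_i^0,G_i^1)$ is an antithetic coupling of $\nu_{p,v}$. The construction has three properties.
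\begin{enumerate}
\item Given $P_{i-1}$, the pair $(G_i^0,G_i^1)$ is exchangeable, and each of its members is standard Gaussian.
\item $(G^0_{i+1},\cdots,G^0_\ell)$ is independent of $P_i$.
\item If $\max\mathcal{S}_e=i$, then almost surely $W_e^c$ does not depend on $c_i$, because $G_i^1$ lies in the same cell as $G_i^0$.
\end{enumerate}
Finally, let
\begin{align*}
M_i\triangleq(W^c:c_{i+1}=\cdots=c_\ell=0),\quad i=0,\cdots,\ell.
\end{align*}
Then $M_0=W$, and $M_i$ contains both $M_{i-1}$ and $V_i$.

\subsection{The Entropy of the Enlarged Code}

By 1), for every $c$ the vectors $G_1^{c_1},\cdots,G_\ell^{c_\ell}$ are independent and standard Gaussian. Hence $W^c$ has the same law as $W$. By 3), the family $(W_e^c)_c$ is determined by $2^{|\mathcal{S}_e|-1}$ of its members.

Apply the chain rule over $e$. For each of these members $W_e^c$, retain only $W_1^c,\cdots,W_{e-1}^c$ in the conditioning. This gives
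\begin{align}
H(M_\ell)\leq\sum_e2^{|\mathcal{S}_e|-1}R_e.\label{eq:cost}
\end{align}
Define $I_i\triangleq I(G_i^0,G_i^1;M_\ell|P_{i-1})$. By the chain rule for mutual information,
\begin{align}
\sum_{i=1}^\ell I_i=I(P_\ell;M_\ell)\leq H(M_\ell).\label{eq:chain}
\end{align}

\subsection{Separating One Source at a Time}

Let
\begin{align*}
a_i\triangleq\mmse\Big(\sum_{j>i}G_j^0\Big|P_i,M_i\Big).
\end{align*}
Then $a_0$ is the left side of (\ref{eq:weighted}), and $a_\ell=0$. Fix $i\geq1$, let $\mathcal{F}$ be the $\sigma$-field generated by $(P_{i-1},M_i)$, and split $\sum_{j\geq i}G_j^0=D+B$, where
\begin{align*}
D\triangleq\frac{G_i^0-G_i^1}{2},\qquad B\triangleq\frac{G_i^0+G_i^1}{2}+\sum_{j>i}G_j^0.
\end{align*}

Consider the map that exchanges $G_i^0$ and $G_i^1$. By 1) and 2), it preserves the joint law of $(P_i,G_{i+1}^0,\cdots,G_\ell^0)$. It fixes $P_{i-1}$ and permutes the entries of $M_i$, so it preserves $\mathcal{F}$ and commutes with $\E[\,\cdot\,|\mathcal{F}]$. It changes the sign of $D$ and fixes $B$. The inner product of $D-\E[D|\mathcal{F}]$ and $B-\E[B|\mathcal{F}]$ therefore changes sign under a measure-preserving map, and so has mean zero. It follows that
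\begin{align}
a_{i-1}&\geq\mmse(D+B|\mathcal{F})\nonumber\\
&=\mmse(D|\mathcal{F})+\mmse(B|\mathcal{F})\nonumber\\
&\geq\mmse(D|\mathcal{F})+a_i.\label{eq:step}
\end{align}
The first inequality holds because $M_i$ contains $M_{i-1}$. The last is obtained by also conditioning on $(G_i^0,G_i^1)$.

Now apply Proposition \ref{prop:twin} given $(P_{i-1},V_i)=(p,v)$, with $M=M_i$. Averaging over $(p,v)$ with Jensen's inequality yields
\begin{align*}
\mmse(D|\mathcal{F})\geq\frac{n}{2\pi e}\exp\Big(\frac{h(G_i^0|\mathcal{F})+h(G_i^1|\mathcal{F})}{n}\Big).
\end{align*}
By 1), for $b=0,1$,
\begin{align*}
h(G_i^b|\mathcal{F})&=\tfrac n2\log(2\pi e)-I(G_i^b;M_i|P_{i-1})\\
&\geq\tfrac n2\log(2\pi e)-I_i.
\end{align*}
Thus $\mmse(D|\mathcal{F})\geq n\exp(-2I_i/n)$. Summing (\ref{eq:step}) over $i$ and using convexity, we get
\begin{align*}
a_0\geq n\sum_{i=1}^\ell\exp\Big(-\frac{2I_i}{n}\Big)\geq n\ell\exp\Big(-\frac{2}{n\ell}\sum_{i=1}^\ell I_i\Big).
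\end{align*}
Together with (\ref{eq:cost}) and (\ref{eq:chain}), this proves (\ref{eq:weighted}).

\subsection{Proof of (\ref{eq:lin})}

Let $u_i\triangleq\E[G_i|W]$. The left side of (\ref{eq:weighted}) equals $n\ell-\E\|\sum_iu_i\|^2$. Since $1-e^{-x}\leq x$,
\begin{align}
\E\Big\|\sum_iu_i\Big\|^2\leq\sum_e2^{|\mathcal{S}_e|}R_e.\label{eq:linweighted}
\end{align}
This proves (\ref{eq:lin}) with $2^{m-1}$ in place of $\kappa_m$.

It remains to obtain the constant $m^2$ for $m\geq2$. Fix $\mathcal{T}\subseteq\{1,\cdots,\ell\}$ and condition on $(G_j)_{j\notin\mathcal{T}}$. Message $e$ then depends only on the variables indexed by $\mathcal{S}_e\cap\mathcal{T}$, so (\ref{eq:linweighted}) applies to the conditional system. On average, conditioning cannot decrease the squared norm of a conditional mean and cannot increase $R_e$. Hence
\begin{align*}
\E\Big\|\sum_{i\in\mathcal{T}}u_i\Big\|^2\leq\sum_e2^{|\mathcal{S}_e\cap\mathcal{T}|}R_e.
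\end{align*}
Let $\mathcal{T}$ contain each index independently with probability $q=2/m$. The average of $\sum_{i\in\mathcal{T}}u_i$ is $q\sum_iu_i$, and the average of $2^{|\mathcal{S}_e\cap\mathcal{T}|}$ is at most $(1+q)^m\leq\exp(2)<8$. By convexity,
\begin{align*}
\E\Big\|\sum_iu_i\Big\|^2\leq\frac{8}{q^2}H(W)=2m^2H(W).
\end{align*}
This finishes the proof of Theorem \ref{thm:1}.

\section{Proof of Theorem \ref{thm:2}}\label{sec:p2}

For an arbitrary $(\ell,m)$ code of length $n$, define
\begin{align*}
&\delta\triangleq\tfrac1n\mmse(Y|W),\qquad\eta\triangleq\tfrac1nH(W|Y),\\
&U\triangleq\E\Big[\sum_iG_i\Big|W,Y\Big],\qquad f\triangleq\tfrac1n\E\|U\|^2.
\end{align*}
Note that $0<\delta\leq\rho$. The next proposition collects estimates of the kind used for the classical CEO problem \cite{Oohama98,WTV08}. They hold for any encoder structure.

\begin{proposition}\label{prop:basic}
We have
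\begin{align}
\frac1nH(W)&\geq\frac12\log\frac\rho\delta+\eta,\label{eq:b1}\\
f&\geq\sigma^2\Big(\frac1\delta-\frac1\rho\Big),\label{eq:b2}\\
\frac1{n\ell}\sum_i\mmse(X_i|W)&\geq\sigma^2+\delta-\frac{2\sigma^2}{\ell}(\eta+1).\label{eq:b3}
\end{align}
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:basic}.
\end{IEEEproof}

Given $Y=y$, each message is a function of at most $m$ of the independent vectors $G_i$. Apply Theorem \ref{thm:1} for each $y$ and average, using Jensen's inequality for (\ref{eq:epi}). We obtain
\begin{align}
1-f/\ell\geq\exp(-2^m\eta/\ell),\qquad f\leq2\kappa_m\eta.\label{eq:f}
\end{align}
For $m=2$, the first inequality in (\ref{eq:f}) and (\ref{eq:b2}) give
\begin{align*}
\eta\geq-\frac\ell4\log\Big(1-\frac{\sigma^2}\ell\Big(\frac1\delta-\frac1\rho\Big)\Big).
\end{align*}
For every $m$, the second inequality in (\ref{eq:f}) and (\ref{eq:b2}) give
\begin{align}
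\eta\geq\frac{\sigma^2}{2\kappa_m}\Big(\frac1\delta-\frac1\rho\Big).\label{eq:eta}
\end{align}
The rate of the code is at least $\frac1nH(W)$. Substituting the last two bounds into (\ref{eq:b1}) gives lower bounds on the rate that are continuous and decreasing in $\delta$. Since $\delta\leq\Delta+\epsilon$, letting $\epsilon\to0$ proves (\ref{eq:ceo}) and (\ref{eq:ceom}).

Achievability follows from the next proposition, which is also needed in Section \ref{sec:p3}.

\begin{proposition}\label{prop:blocks}
Let $k\triangleq\lfloor\ell/m\rfloor$ and $\theta\in(0,1)$, and define $\Delta_\theta\triangleq(1/\rho+mk\theta/\sigma^2)^{-1}$. Both $R^{(\ell,m)}(\Delta_\theta)$ and $r^{(\ell,m)}(\sigma^2(1-k\theta/\ell)+\Delta_\theta)$ are at most
\begin{align}
\frac12\log\frac{\rho}{\Delta_\theta}-\frac k2\log(1-\theta).\label{eq:blockrate}
\end{align}
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:blocks}.
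\end{IEEEproof}

For $m=2$ and even $\ell$, take $\theta=\frac{\sigma^2}{\ell}(\frac1\Delta-\frac1\rho)\in(0,1)$. Then $\Delta_\theta=\Delta$, and (\ref{eq:blockrate}) equals the right side of (\ref{eq:ceo}).

\section{Proof of Theorem \ref{thm:3}}\label{sec:p3}

Write $\kappa=\kappa_m$. Consider a code with distortion at most $d+\epsilon$. Both (\ref{eq:eta}) and (\ref{eq:b3}) give lower bounds on $\eta$. Substituting them into (\ref{eq:b1}) and letting $\epsilon\to0$ shows that
\begin{align}
r^{(\ell,m)}(d)\geq\inf_{0<\delta\leq\rho}\max\{g_\kappa(\delta),\,b(\delta)\},\label{eq:finite}
\end{align}
where
\begin{align*}
b(\delta)\triangleq\frac12\log\frac\rho\delta+\frac{\ell(\delta+\sigma^2-d)}{2\sigma^2}-1.
\end{align*}

\subsection{The Case $d\in(\sigma^2,1)$}

Let $\delta_0\triangleq d-\sigma^2\in(0,\rho)$ and
\begin{align*}
\delta_1\triangleq\delta_0+\frac{2\sigma^2}{\ell}(g_\kappa(\delta_0)+1).
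\end{align*}
If $\delta_1\leq\delta\leq\rho$, then $b(\delta)\geq g_\kappa(\delta_0)$. If $\delta<\delta_1$, then
\begin{align*}
g_\kappa(\delta)\geq g_\kappa(\delta_1)=g_\kappa(\delta_0)-O(1/\ell).
\end{align*}
Hence (\ref{eq:finite}) implies (\ref{eq:lo1}).

For the upper bound, apply Proposition \ref{prop:blocks} with
\begin{align*}
k\theta=\frac{\sigma^2}{m}\Big(\frac1{\delta_0}-\frac1\rho\Big),
\end{align*}
which is admissible for large $\ell$. Then $\Delta_\theta=\delta_0$, so the distortion is at most $d$. Since $\theta=O(1/\ell)$, the rate (\ref{eq:blockrate}) is $g_m(\delta_0)+O(1/\ell)$. This proves (\ref{eq:up1}).

\subsection{The Case $d=\sigma^2$}

Let $\ell\geq\kappa$ and $\delta_*\triangleq\sigma^2/\sqrt{\kappa\ell}$. The function $b$ increases on $[\sigma^2/\ell,\infty)$, which contains $\delta_*$, while $g_\kappa$ decreases everywhere. The right side of (\ref{eq:finite}) is therefore at least
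\begin{align*}
&\min\{g_\kappa(\delta_*),b(\delta_*)\}\\
&=\frac12\sqrt{\frac\ell\kappa}+\frac12\log\frac{\rho\sqrt{\kappa\ell}}{\sigma^2}-\max\Big\{\frac{\sigma^2}{2\kappa\rho},1\Big\}.
\end{align*}
This proves (\ref{eq:lo2}).

For the upper bound, take $k\theta=\sqrt{\ell/m}$ in Proposition \ref{prop:blocks}. Then $\Delta_\theta\leq\sigma^2/\sqrt{m\ell}=\sigma^2k\theta/\ell$, so the distortion is at most $\sigma^2$. Since $\theta\to0$ and $k\theta^2=O(1)$, the rate (\ref{eq:blockrate}) is
\begin{align*}
\frac12\log\Big(1+\frac{\rho\sqrt{m\ell}}{\sigma^2}\Big)+\frac12\sqrt{\frac\ell m}+O(1).
\end{align*}
This proves (\ref{eq:up2}). The formulas for $m=2$ follow because $\kappa_2=2$.

\section{Numerical Results}\label{sec:num}

Table \ref{tab} shows the large $\ell$ bounds of Theorem \ref{thm:3} for $\rho=0.6$ and $d=0.5$. The centralized rate, which was the previous lower bound for every $m\geq2$, tends to $0.896$ nats. Pairwise encoders need $1.729$ nats, almost twice as much.

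\begin{table}[ht]
\centering
\caption{Bounds on $r^{(\ell,m)}(0.5)$ in nats as $\ell\to\infty$, with $\rho=0.6$.}\label{tab}
\begin{tabular}{c|cccc}
$m$ & 1 & 2 & 3 & 4\\\hline
Lower bound & 2.563 & 1.729 & 1.313 & 1.104\\
Upper bound & 2.563 & 1.729 & 1.451 & 1.313
\end{tabular}
\end{table}

For the CEO problem with $\rho=0.6$ and $\Delta=0.1$, Theorem \ref{thm:2} gives $R^{(\ell,2)}(\Delta)=2.688$, $1.910$, and $1.743$ nats for $\ell=4$, $10$, and $100$, respectively.

\section{Conclusion}\label{sec:con}

For pairwise encoders, we have determined the CEO sum rate exactly for even $\ell$, and we have proved the conjecture of \cite{CXCWW20} in the large $\ell$ limit at and above the critical distortion. In both cases the benefit of cooperation comes from how many sources an encoder sees, and overlap adds nothing.

We have not settled the whole conjecture. We do not treat $d<1-\rho$, and we make no claim that $\overline{r}^{(\ell,m)}(d)$ is tight for finite $\ell$. For $m\geq3$, our bounds on the gap to centralized coding at $d>1-\rho$ differ by the factor $\kappa_m/m$, which is $4/3$ for $m=3$ and never exceeds $m$. The loss arises because a message on $m$ sources is copied $2^{m-1}$ times. Proving (\ref{eq:lin}) with $m$ in place of $\kappa_m$ would make Theorem \ref{thm:3} sharp for every $m$.

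\appendices

\section{Proof of Proposition \ref{prop:twin}}\label{app:twin}

For a random vector $A$ in $\mathbb{R}^n$ with finite second moment and finite differential entropy, let $N(A)\triangleq\frac{1}{2\pi e}\exp(\frac2nh(A))$. Talagrand's inequality \cite{Talagrand96} states that, for every $t>0$, $A$ can be coupled with a standard Gaussian vector $Z$ so that $\E\|tA-Z\|^2$ is at most twice the relative entropy of $tA$ with respect to $Z$. That is,
\begin{align*}
\E\|tA-Z\|^2\leq t^2\E\|A\|^2+n\log(2\pi)-2h(tA).
\end{align*}
Choosing $t=N(A)^{-1/2}$ and expanding the square gives a coupling with
\begin{align}
\E\langle A,Z\rangle\geq n\sqrt{N(A)}.\label{eq:tal}
\end{align}
This scaled form of the inequality is known; see \cite{BWO23}.

Let $\Pi$ be the law of the antithetic pair. Fix a value $\mu$ of $M$ with probability $p>0$, and let $\Pi_\mu$ be the conditional law of the pair given $M=\mu$. Then $p\Pi_\mu\leq\Pi$. In particular, both marginals of $\Pi_\mu$ have densities bounded by a multiple of the Gaussian density, and hence have finite second moments and finite entropies. Denote their entropy powers by $N_\mu$ and $N'_\mu$.

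The law $\Pi_\mu$ minimizes $\E\|A+A'\|^2$ among couplings of its own marginals. Indeed, if some coupling $\tilde\Pi$ had smaller cost, then $\Pi+p(\tilde\Pi-\Pi_\mu)$ would be a self-coupling of $\nu$ with smaller cost than $\Pi$. Since the marginals are fixed, $\Pi_\mu$ equivalently maximizes $\Var(A-A')$ among these couplings.

To bound this maximum from below, give $A$ and $A'$ the marginals of $\Pi_\mu$, and couple both $A$ and $-A'$ to the same $Z$ as in (\ref{eq:tal}), conditionally independently given $Z$. Then
\begin{align*}
\E\langle A-A',Z\rangle\geq n\big(\sqrt{N_\mu}+\sqrt{N'_\mu}\big)\geq2n(N_\mu N'_\mu)^{1/4}.
\end{align*}
As $\E Z=0$ and $\E\|Z\|^2=n$, the Cauchy--Schwarz inequality gives $\Var(A-A')\geq4n\sqrt{N_\mu N'_\mu}$ under this coupling. The same bound then holds under $\Pi_\mu$. Dividing by $4$ and averaging over $\mu$ with Jensen's inequality proves the proposition.

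\section{Proof of Proposition \ref{prop:basic}}\label{app:basic}

We have $H(W)=I(Y;W)+H(W|Y)$. The Gaussian rate-distortion bound gives $I(Y;W)\geq\frac n2\log\frac\rho\delta$, which proves (\ref{eq:b1}).

Let $\hat Y\triangleq\E[Y|W]$ and $\lambda\triangleq1-\delta/\rho\in[0,1)$. Then $\E\|\hat Y\|^2=\E\langle\hat Y,Y\rangle=n\lambda\rho$. The Gaussian vector $\sigma^{-1}\sum_iG_i-Y/\rho$ is uncorrelated with every $X_j$, so it is independent of $W$. Therefore
\begin{align}
\E\langle\hat Y,U\rangle=\E\Big\langle\hat Y,\sum_iG_i\Big\rangle=\frac\sigma\rho\E\langle\hat Y,Y\rangle=n\sigma\lambda.\label{eq:corr}
\end{align}
Also, $\E\langle Y,U\rangle=0$ and $\E\|\hat Y-\lambda Y\|^2=n\lambda\delta$. By the Cauchy--Schwarz inequality,
\begin{align*}
n\sigma\lambda=\E\langle\hat Y-\lambda Y,U\rangle\leq n\sqrt{\lambda\delta f}.
\end{align*}
Thus $f\geq\sigma^2\lambda/\delta$, which is (\ref{eq:b2}).

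To prove (\ref{eq:b3}), let $\xi_i\triangleq\E[X_i|W,Y]$. By orthogonality,
\begin{align}
\mmse(X_i|W)=\sigma^2\mmse(G_i|W,Y)+\mmse(\xi_i|W).\label{eq:split}
\end{align}
Since $I(G_1,\cdots,G_\ell;W|Y)=n\eta$, the Gaussian rate-distortion bound in dimension $n\ell$ gives
\begin{align*}
\frac1{n\ell}\sum_i\mmse(G_i|W,Y)\geq\exp\Big(-\frac{2\eta}{\ell}\Big)\geq1-\frac{2\eta}{\ell}.
\end{align*}
The average of the $\xi_i$ is $Y+\sigma U/\ell$. By convexity and (\ref{eq:corr}),
\begin{align*}
\frac1\ell\sum_i\mmse(\xi_i|W)&\geq\mmse\Big(Y+\frac\sigma\ell U\Big|W\Big)\\
&\geq n\delta+\frac{2\sigma}{\ell}\E\langle Y-\hat Y,U\rangle\\
&=n\delta-\frac{2n\sigma^2\lambda}{\ell}.
\end{align*}
Substituting these two bounds into (\ref{eq:split}) and using $\lambda\leq1$ yields (\ref{eq:b3}).

\section{Proof of Proposition \ref{prop:blocks}}\label{app:blocks}

Here all variables are single letters. Choose disjoint sets $\mathcal{B}_1,\cdots,\mathcal{B}_k$ of size $m$ and use only their encoders. Let
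\begin{align*}
T_j\triangleq\frac1m\sum_{i\in\mathcal{B}_j}X_i+N_j,\quad j=1,\cdots,k,
\end{align*}
where the $N_j$ are independent Gaussian noises of variance $\sigma^2(1-\theta)/(m\theta)$. Put $T\triangleq(T_1,\cdots,T_k)$. By the Berger--Tung theorem \cite{Berger78,Tung78,Oohama98}, the sum rate $I(X_1,\cdots,X_\ell;T)$ suffices to attain the distortions $\mmse(Y|T)$ and $\mmse(X_i|T)$.

The variables $T_j-Y$ are independent of each other and of $Y$, with variance $\sigma^2/(m\theta)$. Hence $\mmse(Y|T)=\Delta_\theta$. The sum rate equals $I(Y;T)+I(X_1,\cdots,X_\ell;T|Y)$, which is (\ref{eq:blockrate}).

For $i\in\mathcal{B}_j$, we have $\E[X_i|T,Y]=(1-\theta)Y+\theta T_j$, so
\begin{align*}
\mmse(X_i|T)=\sigma^2(1-\theta/m)+(1-\theta)^2\Delta_\theta.
\end{align*}
For any remaining index, $\mmse(X_i|T)=\sigma^2+\Delta_\theta$. The average over $i$ is at most $\sigma^2(1-k\theta/\ell)+\Delta_\theta$, as claimed.

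\end{document}
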